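\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ol}{\mathcal O}
\newcommand{\li}{\mathcal L}
\newcommand{\f}{\varphi}
\newcommand{\proj}{\mathbb P}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\chow}{Chow}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cone}{\overline{\mathrm{NE}}}
\newcommand{\N}{\mathrm N}
\newcommand{\cyc}[1]{\N_1(#1,X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Rationally cubic connected manifolds\\ covered by lines: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,H)$ be a polarized complex projective manifold which is covered by
rational curves of $H$-degree one, and in which two general points lie on a
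rational curve of $H$-degree three. Occhetta and Paterno proved that
$\rho_X\le 3$, and that $X$ is an adjunction scroll over a smooth variety when
$\rho_X=3$. We give a shorter proof of both statements, based on a criterion for
projective bundles and on a computation on a Hirzebruch surface.
\end{abstract}

{\footnotesize\noindent
\emph{Mathematics Subject Classification}: Primary 14M22; Secondary 14J40, 14E30.\\
\emph{Key words and phrases}: rational curves, Picard number, extremal rays, scrolls.\par}

\section{Introduction}

The complexity of a polarized rationally connected manifold $(X,H)$ can be
measured by the degree of the rational curves needed to join two general points.
For degree two and $H$ very ample, Ionescu and Russo \cite{IR} showed that $X$ is
Fano with Picard number $\rho_X\le 2$. Degree three was studied by Occhetta and
Paterno \cite{OP1,OP2}, and degree four by Suzuki \cite{Su}.

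\medskip
Following \cite{OP1}, a polarized complex projective manifold $(X,H)$ of
dimension $n\ge2$ is called \emph{rationally cubic connected} (RCC) with respect
to a family $V$ of rational curves if $H\cdot V=3$ and a general pair of points
lies on a curve of $V$. Rational curves of $H$-degree one and two are called
\emph{lines} and \emph{conics}. Blow-ups of projective spaces at points show that
RCC manifolds can have arbitrarily large Picard number. The main result of
\cite{OP1}, which consists of the next two theorems, shows that a covering family
of lines prevents this.

\begin{theorem}\label{main1}
If $(X,H)$ is RCC with respect to $V$ and is covered by lines, then
$\rho_X\le3$. When $\rho_X=3$, there are families of lines $\li^1,\li^2,\li^3$
whose numerical classes add up to $[V]$ and for which $X$ is
rc$(\li^1,\li^2,\li^3)$-connected.
\end{theorem}

\begin{theorem}\label{main2}
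Under the same hypotheses, suppose that $\rho_X=3$. Then the class of some
covering family of lines spans an extremal ray of $\cone(X)$ whose contraction
$\f\colon X\to Y$ is an adjunction scroll, with $Y$ smooth.
\end{theorem}

The aim of this paper is to simplify the proofs. For Theorem \ref{main1},
Occhetta and Paterno first reduce to the case $-K_X\cdot V=n+1$ through a
classification result which relies on theorems of Kebekus and Lazarsfeld. They
then compare different degenerations of cubics, in several cases, with a separate
argument for threefolds. We need no reduction, and we use a single degeneration
$\ell+\gamma$ into a line and a conic. As in \cite{OP1}, it gives rise to a
divisor. The new observation is that this divisor makes $X$ a $\proj^1$-bundle,
and that its restriction to the ruled surface over $\gamma$ forces $\gamma$ to
break into two lines.

For Theorem \ref{main2}, the extremal ray is found in \cite{OP1} by three
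different arguments, according to the number of covering families among the
$\li^i$. Here we set aside projective bundles at the start. After that, each
$\li^i$ comes with a subvariety of larger dimension than expected, whether it is
covering or not, and one argument suffices. That argument adapts Case~1 of
\cite[Section 7]{OP1}, and our estimate for the fibers of $\f$ is a shortened
form of the one given there.

\medskip
The lemmas on loci of rational curves that we need are proved in
Section~\ref{back}. Besides the foundations of the theory of rational curves and
extremal rays, and the Hodge index theorem, we quote only the Kobayashi--Ochiai
theorem and the two results on scrolls in Theorem~\ref{scroll}, which play the
same role in \cite{OP1}.

\section{Background material}\label{back}

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge 2$ and
$H$ is an ample line bundle. Curves and subvarieties of $X$ are closed and
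integral. For a closed set $Z\subset X$, let $\cyc Z\subset \N_1(X)$ be the real
vector space spanned by the classes of the curves in $Z$. A class
$D\in \N^1(X)$ is \emph{nef on} $Z$ if it is nonnegative on these curves. Since
$X$ is smooth, two subvarieties $Z,Z'$ satisfy
\begin{equation}\label{meet}
\dim Z+\dim Z'\le n\quad\text{if } Z\cap Z'\ne\emptyset
\text{ and }\cyc Z\cap\cyc{Z'}=0 .
\end{equation}

\subsection{Families of rational curves}

\begin{definition}
A \emph{family of rational curves} is an irreducible component $W$ of
$\mathrm{RatCurves}^n(X)$. It carries a $\proj^1$-bundle $p\colon U\to W$ and an
evaluation map $e\colon U\to X$. For a closed subset $T\subset W$ we put
$\loc(T)=e(p^{-1}(T))$, and we write $\overline T$ for the closure of the image of
$T$ in $\chow(X)$. The family is \emph{covering} if $\loc(W)=X$. For a closed set
$Z\subset X$, the curves meeting $Z$ form a closed subset $W_Z\subset W$. We set
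\begin{gather*}
\loc(W)_Z=\loc(W_Z),\qquad \loc(W,W')_Z=\loc(W')_{\loc(W)_Z},\\
a(W)=-K_X\cdot W-1,\qquad c(W)=\codim\overline{\loc(W)}.
\end{gather*}
\end{definition}

We use the following facts from \cite[II.1--II.3]{Ko}. One has
$\dim U\ge n+a(W)-1$. The cycles in $\overline T$ are connected and have rational
components, and $T$ is proper if and only if all of them are integral. Families of
lines are therefore proper, and there are finitely many of them. If $c(W)=0$, then
$a(W)\ge1$ and every effective divisor is nonnegative on $W$.

The next two lemmas are standard; compare \cite[II.4.19]{Ko},
\cite[Lemma 1.4.5]{BSW} and \cite[Lemmas 4.1 and 5.4]{ACO}.

\begin{lemma}\label{num}
Let $Z\subset X$ and $T\subset W_Z$ be closed. Let $D\in \N^1(X)$ be nef on $Z$
and zero on every component of every cycle in $\overline T$. Then $D\cdot C\ge0$
for each curve $C$ whose general point lies in $\loc(T)$.

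In particular, if $T$ is proper, then a class which is nef on $Z$ and zero on $W$
is nef on $\loc(T)$, and $\cyc{\loc(T)}\subset\cyc Z+\langle[W]\rangle$.
\end{lemma}

\begin{proof}
We may assume that $C$ is not parametrized by $T$. Choose a one-parameter family
of curves of $T$, each with a marked point in $Z$, which covers a dense subset of
$C$. Completing and resolving it gives a smooth projective surface $S$, fibered
over a curve with general fiber $f\simeq\proj^1$ and with a section $\sigma$,
together with a morphism $g\colon S\to X$. Here $g(\sigma)\subset Z$,
$C\subset g(S)$, and the fibers push forward to cycles in $\overline T$. The
classes $g^*D$ and $(D\cdot g_*\sigma)f$ agree on $\sigma$ and on the components
of the fibers, which span $\N_1(S)$. So they are equal, and $g^*D$ is nef.

For the last inclusion, apply this to $\pm D$ for all $D$ orthogonal to $\cyc Z$
and $[W]$.
\end{proof}

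\begin{lemma}\label{dim}
Let $Z\subset X$ be a closed set whose components have dimension at least $d$.
Suppose that $W_Z$ is proper and nonempty and that $[W]\notin\cyc Z$. Then every
component of $\loc(W)_Z$ is a union of curves of $W_Z$ and has dimension at least
$d+a(W)$. If $Z$ is a point, the dimension is at least $c(W)+a(W)$.
\end{lemma}

\begin{proof}
Let $B$ be a component of $e^{-1}(Z)$. It is proper. Since $X$ is smooth,
$\dim B\ge\dim U-(n-d)\ge d+a(W)-1$; when $Z$ is a point, $d$ can be replaced by
$c(W)$. The images of the maps $g\colon B\times_WU\to X$, as $B$ varies, have
union $\loc(W)_Z$. So it is enough to show that each $g$ is generically finite.

No curve of $W$ lies in $Z$, so $p|_B$ is finite and the image of $g$ has a point
$y\notin Z$. If $g^{-1}(y)$ is infinite, there is a complete curve $B'\subset B$
such that all the curves of $T=p(B')$ pass through $y$. By Lemma \ref{num},
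$\cyc{\loc(T)}=\langle[W]\rangle$, so $Z\cap\loc(T)$ is finite and $e(B')$ is a
single point $z\ne y$. Then $T$ is a complete one-dimensional family of integral
rational curves through $y$ and $z$. This is excluded by bend and break
\cite[II.5]{Ko}.
\end{proof}

\subsection{Fibrations and contractions}

Let $\li^1,\dots,\li^k$ be families of lines. The
\emph{rc$(\li^1,\dots,\li^k)$-class} of a point $x$ consists of $x$ and the points
joined to it by a connected chain of lines from these families. If this class is
$X$, then $X$ is \emph{rc$(\li^1,\dots,\li^k)$-connected}. The points reached by
chains of length at most $m$ form a closed set, and a curve in the class lies in
one of these countably many sets. Hence Lemma \ref{num} and induction on $m$ give
\begin{equation}\label{span}
\cyc F\subset\langle[\li^1],\dots,[\li^k]\rangle
\quad\text{for every closed subset $F$ of a class.}
\end{equation}

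\begin{theorem}[{\cite{Ca}, \cite[IV.4.16]{Ko}}]\label{fib}
There are a dense open set $X^0\subset X$ and a proper morphism
$\pi\colon X^0\to Z^0$ whose fibers are rc$(\li^1,\dots,\li^k)$-classes.
\end{theorem}

After shrinking, we take $Z^0$ affine and $\pi$ smooth, so that the fibers are
smooth subvarieties of $X$. We call a point \emph{general} if it lies in $X^0$ for
each of the finitely many sets of families of lines, and every family of lines
with a member through it is covering.

\begin{lemma}\label{absorb}
Let $F$ be the rc$(\li^1,\dots,\li^k)$-class of a general point. If a curve $C$
meets $F$ and $[C]\in\cyc F$, then $C\subset F$.
\end{lemma}

\begin{proof}
Otherwise, pick $y\in (C\cap X^0)\setminus F$ and a regular function $h$ on $Z^0$
which vanishes at $\pi(y)$ but not at $\pi(F)$. The closure of $\{\pi^*h=0\}$ is a
divisor $A$ disjoint from $F$, so $A\cdot C=0$. But $A$ meets $C$ without
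containing it.
\end{proof}

\begin{definition}
Let $\f\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray, with
$r=n-\dim Y>0$. It is an \emph{adjunction scroll} if $K_X+(r+1)H'$ is the pullback
of an ample divisor for some $\f$-ample line bundle $H'$.
\end{definition}

Suppose that the ray is spanned by a family of lines $\li$ and that $r=a(\li)$.
Then $K_X+(r+1)H$ is zero on the ray, so it is a pullback from $Y$ by the
contraction theorem \cite[Theorem 3.7]{KM}. Thus $\f$ is an adjunction scroll:
take $H'=H+\f^*A$ with $A$ sufficiently ample.

\begin{theorem}\label{scroll}
Let $\f\colon X\to Y$ be a morphism onto a normal projective variety, and let
$r=n-\dim Y>0$.
\begin{enumerate}
\item[\rm(a)] {\rm\cite[Lemma 2.12]{Fu}} If $\f$ is equidimensional and its
general fiber, polarized by $H$, is $(\proj^r,\Ol(1))$, then $Y$ is smooth and
$\f$ is a $\proj^r$-bundle.
\item[\rm(b)] {\rm\cite[Proposition 2.5]{BW}} If $\f$ is an adjunction scroll
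whose fibers have dimension at most $r+1$, then $Y$ is smooth.
\end{enumerate}
\end{theorem}

\subsection{A criterion for projective bundles}

The following criterion is used in both main proofs. The argument with the Chow
variety is that of \cite[Proposition 1]{BCD} and \cite[Theorem 3.4]{Ar}.

\begin{proposition}\label{bundle}
Let $\li$ be a covering family of lines and let $a=a(\li)$. Assume one of the
following:
\begin{enumerate}
\item[\rm(i)] every subvariety $F$ with $\cyc F=\langle[\li]\rangle$ has
dimension at most $a$;
\item[\rm(ii)] some subvariety $G$ with $[\li]\notin\cyc G$ has dimension at
least $n-a$.
\end{enumerate}
Then $[\li]$ spans an extremal ray, whose contraction is a $\proj^a$-bundle over a
smooth variety.
\end{proposition}

\begin{proof}
We first show that (ii) implies (i). By Lemma \ref{dim}, $\loc(\li)_G=X$. So,
given $F$ as in (i), some irreducible component $T$ of $\li_F\cap\li_G$ has
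$F\subset\loc(T)$. The subvariety $\loc(T)$ meets $G$, and
$\cyc{\loc(T)}=\langle[\li]\rangle$ by Lemma \ref{num}. By \eqref{meet}, its
dimension is at most $a$.

Now assume (i). By Lemmas \ref{num} and \ref{dim}, $\loc(\li)_y$ has pure
dimension $a$ for every $y\in X$. A general rc$(\li)$-class $F$ has dimension at
most $a$ by \eqref{span}, so $F=\loc(\li)_y$ for all $y\in F$. Moreover
$-K_F=-K_X|_F\equiv(a+1)H|_F$, which by the Kobayashi--Ochiai theorem \cite{KO}
gives $(F,H|_F)\simeq(\proj^a,\Ol(1))$.

Let $Y$ be the normalization of the closure of the set of these classes in
$\chow(X)$. Each cycle $F_t$, $t\in Y$, has $H$-degree one, so it is integral. Any
two of its points lie on a line of $\li$, because this is a closed condition on
$X\times X$. Hence a cycle $F_t$ through $y$ is one of the finitely many
components of $\loc(\li)_y$. The projection of $\{(y,t): y\in F_t\}$ to $X$ is
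therefore finite and birational, so it is an isomorphism. We obtain a morphism
$\f\colon X\to Y$ with fibers $F_t$, to which Theorem \ref{scroll}(a) applies.
Since $\pic X=\f^*\pic Y\oplus\mathbb ZH$, it is the contraction of the extremal
ray $\mathbb R_+[\li]$.
\end{proof}

\section{Preliminaries}

From now on $(X,H)$ is RCC with respect to $V$, and $x$ is a fixed general point
such that $\loc(V)_x$ contains a dense open subset of $X$. A general curve of $V$
is very free \cite[II.3.10]{Ko}, so
\begin{equation}\label{degV}
-K_X\cdot V\ge n+1.
\end{equation}
Let $F$ be the class of $x$ with respect to some families of lines. Applying
Lemma \ref{absorb} to the curves of $V_x$, we get
\begin{equation}\label{all}
[V]\in\cyc F\ \Longrightarrow\ F=X .
\end{equation}

\begin{definition}[\cite{OP1}]
$X$ is \emph{connected by $V$-triplets} if it is rc$(\li^1,\li^2,\li^3)$-connected
for some families of lines with $[\li^1]+[\li^2]+[\li^3]=[V]$.
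\end{definition}

\begin{lemma}\label{triplet}
Let $\ell,\ell',\ell''$ be lines, not necessarily distinct, with
$[\ell+\ell'+\ell'']=[V]$. Then $X$ is connected by $V$-triplets in each of the
following cases:
\begin{enumerate}
\item[\rm(a)] $\ell\cup\ell'\cup\ell''$ is connected and contains $x$;
\item[\rm(b)] $\ell'\cup\ell''$ is connected and contains $x$, and $\ell$ meets a
conic $\gamma\equiv\ell'+\ell''$ passing through $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a family containing each of the three lines, and let $F$ be the class of
$x$ with respect to these families. By \eqref{all} it is enough to see that the
three lines lie in $F$. This is clear in case (a). In case (b), $F$ contains
$\ell'$ and $\ell''$, hence $\gamma$ by Lemma \ref{absorb}, hence $\ell$.
\end{proof}

\section{RCC manifolds covered by lines: the Picard number}

By \eqref{span}, a manifold connected by $V$-triplets has $\rho_X\le3$. So Theorem
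\ref{main1} follows from the next statement.

\begin{theorem*}
If $X$ has a covering family of lines $\li$ and $\rho_X\ge3$, then $X$ is
connected by $V$-triplets.
\end{theorem*}

\begin{proof}
Suppose that $X$ is not connected by $V$-triplets.

\medskip\noindent
\textbf{Step 1.} \emph{There is a connected cycle $\ell+\gamma$ of class $[V]$
through $x$, where $\ell$ is a line, $\gamma$ is a conic, and
$[\ell],[\gamma],[\li]$ are linearly independent.}

\smallskip
The classes $[V]$ and $[\li]$ are independent, since otherwise \eqref{all} and
\eqref{span} would give $\rho_X=1$. As $\rho_X\ge3$, some nonzero $M\in \N^1(X)$
vanishes on both.

Suppose that $M$ vanishes on all components of the cycles in $\overline{V_x}$. By
Lemma \ref{num}, applied to $\pm M$ with $Z=\{x\}$, it then vanishes on general
complete intersection curves of very ample divisors. Such divisors span
$\N^1(X)$, so $M\cdot H^{n-1}=M^2\cdot H^{n-2}=0$. The Hodge index theorem gives
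$M=0$, a contradiction.

So $M$ is nonzero on a component of some cycle in $\overline{V_x}$. This cycle is
not integral, because $M\cdot V=0$, and it is not a sum of three lines, by Lemma
\ref{triplet}(a). Hence it has the form $\ell+\gamma$ with
$M\cdot\ell=-M\cdot\gamma\ne0$, and the independence follows.

\medskip\noindent
\textbf{Step 2.} \emph{There is a prime divisor $D$ with
$\cyc D\subset\langle[\ell],[\gamma]\rangle$ which is positive on $\ell$ or on
$\gamma$.}

\smallskip
Let $\li'$ and $W$ be families containing $\ell$ and $\gamma$, and put
\[
\begin{array}{lll}
Z=\loc(\li')_x, & \Delta=\loc(\li',W)_x & \text{if } x\in\ell,\\[2pt]
Z=\{x\}, & \Delta=\loc(W,\li')_x & \text{if } x\notin\ell.
\end{array}
\]
Then $\gamma$ meets $Z$ and $\Delta$ is not empty. Parts (a) and (b) of Lemma
\ref{triplet}, respectively, show that
\begin{equation}\label{nopair}
\text{no connected sum of two lines of class $[\gamma]$ meets $Z$.}
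\end{equation}
In particular $W_Z$ is proper, so Lemmas \ref{num} and \ref{dim} apply to both
stages of the construction of $\Delta$. Together with \eqref{degV}, they show that
a component $D$ of $\Delta$ satisfies
\[
\cyc D\subset\langle[\ell],[\gamma]\rangle,\qquad
\dim D\ge a(\li')+a(W)\ge n-1 .
\]
As $\rho_X\ge3$, we have $D\neq X$, so $D$ is a prime divisor.

If $x\in D$, then $D\cdot(\ell+\gamma)=D\cdot V>0$, because some curve of $V_x$ is
not contained in $D$. If $x\notin D$, recall that by construction $D$ meets a
curve of $\li'_x$ or of $W_x$. It does not contain that curve, so it is positive
on it.

\medskip\noindent
\textbf{Step 3.} \emph{The conic breaks.}

\smallskip
Since $[\li]\notin\cyc D$, Lemma \ref{dim} gives $n\ge n-1+a(\li)$, that is,
$a(\li)=1$. By Proposition \ref{bundle}(ii) there is a $\proj^1$-bundle $X\to Y$
whose fibers are lines of class $[\li]$.

Choose $C\in\{\ell,\gamma\}$ with $D\cdot C>0$. Pull the bundle back along
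$\proj^1\to C\to Y$, where the first map is the normalization. As $C$ is not a
fiber, we get a Hirzebruch surface $S$ with a finite morphism $g\colon S\to X$ and
a section $\sigma$ such that $g_*\sigma=C$. Let $f$ be a fiber of $S$, and write
$g^*D\equiv u\sigma+vf$, so that $u=D\cdot\li\ge0$.

Since $D$ contains no fiber, $g^*D$ is an effective divisor on $S$, and its image
lies in $D$. Hence $u[C]+v[\li]\in\langle[\ell],[\gamma]\rangle$, which forces
$v=0$. Therefore
\[
u\,\sigma^2=g^*D\cdot\sigma=D\cdot C>0,
\]
and $\sigma^2>0$. A minimal section $\sigma_0$ has $\sigma_0^2\le0$, so
$\sigma\equiv\sigma_0+kf$ for an integer $k\ge1$. Now
\[
2\ge H\cdot C=H\cdot g_*\sigma_0+k\ge2 .
\]
Thus $C=\gamma$, $k=1$, and $g_*\sigma_0$ is a line. Choose $f$ so that $g(f)$
contains a point of $\gamma\cap Z$. Then the cycle $g_*(\sigma_0+f)$ contradicts
\eqref{nopair}.
\end{proof}

\section{RCC manifolds covered by lines: the scroll structure}

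In view of Theorem \ref{main1}, the following statement implies Theorem
\ref{main2}.

\begin{theorem*}
Suppose that $\rho_X=3$ and that $X$ is rc$(\li^1,\li^2,\li^3)$-connected, for
families of lines with $[\li^1]+[\li^2]+[\li^3]=[V]$. Then one of the $\li^i$ is
covering and spans an extremal ray whose contraction is an adjunction scroll over
a smooth variety.
\end{theorem*}

\begin{proof}
By \eqref{span} the classes $[\li^i]$ are a basis of $\N_1(X)$. Let $D_1,D_2,D_3$
be the dual basis of $\N^1(X)$, and put $a_i=a(\li^i)$, $c_i=c(\li^i)$ and
$E_i=\loc(\li^i)$. Each $E_i$ is a subvariety, and \eqref{degV} reads
\begin{equation}\label{sum}
a_1+a_2+a_3\ge n-2 .
\end{equation}
If Proposition \ref{bundle} applies to a covering family among the $\li^i$, we are
done. So we may assume the following, for $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item[(A)] There is a subvariety $F_i$ with $\cyc{F_i}=\langle[\li^i]\rangle$ and
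$\dim F_i\ge a_i+1$.
\item[(B)] If $\li^k$ is covering, then every subvariety $G$ with
$[\li^k]\notin\cyc G$ has $\dim G\le a_i+a_j+1$.
\end{enumerate}
Indeed, for a covering family (A) is the failure of condition (i). For a
noncovering family, Lemmas \ref{num} and \ref{dim} allow us to take a component of
$\loc(\li^i)_y$, with $y\in E_i$. Statement (B) follows from the failure of
condition (ii) and from \eqref{sum}.

\medskip\noindent
\textbf{Step 1.} \emph{After renumbering, $\li^1$ is covering, and for $j=2,3$
either $\li^j$ is covering or $E_j$ is a divisor with $E_j\cdot\li^i>0$ for some
$i<j$.}

\smallskip
The general point $x$ lies on a line of one of the families, say $\li^1$, which is
then covering. By \eqref{span}, the rc$(\li^1)$-class of $x$ is not $X$, so it
meets a line of another family, say $\li^2$. For the same reason the
rc$(\li^1,\li^2)$-class $F$ of $x$ meets $E_3$.

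Pick $y\in F\cap E_2$ and $z\in F\cap E_3$. The subvariety $F$ contains
$\loc(\li^2,\li^1)_y$ and meets every component of $\loc(\li^3)_z$. So Lemma
\ref{dim} and \eqref{meet} give
\[
a_1+a_2+c_2\le\dim F\le n-a_3-c_3,
\]
and $c_2+c_3\le2$ by \eqref{sum}. Let $\{i,k\}=\{2,3\}$. If $c_i=2$, then $\li^k$
is covering, while $\dim\loc(\li^i,\li^1)_w\ge a_1+a_i+2$ for $w\in E_i$. This
contradicts (B), so $c_2,c_3\le1$.

If $c_j=1$, take a chain from $x$ to $E_j$ made of lines of the families $\li^i$
with $i<j$. Since $x\notin E_j$, the first line of the chain which meets $E_j$ is
not contained in it, so $E_j$ is positive on that line. This proves Step 1. It
follows that, for $j=2,3$,
\begin{equation}\label{hit}
\text{a closed set $Z$ meets $E_j$ if $[\li^i]\in\cyc Z$ for all $i<j$.}
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{The class $[\li^1]$ spans an extremal ray.}

\smallskip
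Let $\{i,k\}=\{2,3\}$ and suppose that $D_i$ is not nef. The set
$Z=\loc(\li^1)_{F_i}$ contains $F_i$, and
$\cyc Z=\langle[\li^1],[\li^i]\rangle$. By \eqref{hit}, $\loc(\li^k)_Z$ is not
empty. By Lemma \ref{num}, $D_i$ is nef on it, so it is not $X$. By Lemma
\ref{dim} and \eqref{sum}, its dimension is at least $(a_i+1)+a_1+a_k\ge n-1$. So
there is a prime divisor $A\subset E_k$ on which $D_i$ is nef.

If $j\ne i$ and $\li^j$ is covering, then $A\cdot\li^j=0$. Otherwise we would have
$X=\loc(\li^j)_A$, and $D_i$ would be nef by Lemma \ref{num}. In particular
$A\cdot\li^1=0$.

If $\li^k$ were covering, we would get $A\equiv tD_i$, where $t=A\cdot V\geq0$, and
$t\neq0$ because $A\not\equiv0$. Then $D_i$ would be nonnegative also on the curves
not contained in $A$, so it would be nef. Hence $\li^k$ is not covering, and
$A=E_k$. As $A\cdot\li^1=0$, Step 1 forces $k=3$, $i=2$ and $A\cdot\li^2>0$.

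We conclude that $D_3$ is always nef. If $D_2$ is not nef, then it is nef on a
prime divisor $A\equiv\alpha D_2+\beta D_3$ with $\alpha>0$. In that case
\[
\alpha D_2+|\beta|D_3\equiv A+(|\beta|-\beta)D_3
\]
is nef: use the left side for curves in $A$ and the right side for the others.
Either way, two independent nef classes vanish on $[\li^1]$. Since $\rho_X=3$, the
face of $\cone(X)$ which they cut out is $\mathbb R_+[\li^1]$. It is
$K_X$-negative because $\li^1$ is covering.

\medskip\noindent
\textbf{Step 3.} \emph{The contraction $\f\colon X\to Y$ of this ray is an
adjunction scroll, and $Y$ is smooth.}

\smallskip
We claim that there is no closed set $G$ with
$\cyc G=\langle[\li^1],[\li^2]\rangle$ whose components all have dimension at
least $a_1+a_2+2$. If $\li^3$ is covering, this follows from (B). Otherwise, $G$
contains a point $z\in E_3$ by \eqref{hit}. The components of $\loc(\li^3)_z$ have
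dimension at least $a_3+1$, and \eqref{meet} contradicts \eqref{sum}.

Suppose that a component $P$ of a fiber of $\f$ has $\dim P\ge a_1+2$. By
\eqref{hit} it meets $E_2$, and $P\cap E_2$ contains a curve because $c_2\le1$.
Then $G=\loc(\li^2)_P$, which contains $P\cap E_2$, contradicts the claim by
Lemmas \ref{num} and \ref{dim}. So all fibers have dimension at most $a_1+1$.

Let $r=n-\dim Y$. Every fiber contains a set $\loc(\li^1)_y$, so $r\ge a_1$. Let
$G$ be a component of $\f^{-1}(\f(F_2))$ containing $F_2$. The morphism $\f$ is
finite on $F_2$, and all components of its fibers have dimension at least $r$, so
\[
\dim G\ge\dim F_2+r\ge a_2+1+r .
\]
Moreover $\cyc G=\langle[\li^1],[\li^2]\rangle$, since the kernel of $\f_*$ on
$\N_1(X)$ is $\langle[\li^1]\rangle$. The claim now gives $r=a_1$. Hence $\f$ is
an adjunction scroll with fibers of dimension at most $r+1$, and $Y$ is smooth by
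Theorem \ref{scroll}(b).
\end{proof}

\end{document}
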